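\documentclass[english]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\Cr{{\mathrm{Cr}}}
\newcommand\Bir{{\mathrm{Bir}}}
\newcommand\id{{\mathrm{id}}}
\newcommand\A{{\mathbb A}}
\newcommand\p{{\mathbb P}}
\renewcommand\k{{\mathrm{k}}}
\DeclareMathOperator{\Spec}{Spec}

\title{A complete family in the Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blanc and Furter that the Cremona group in $n\ge 2$ variables is not an ind-group, and that over an algebraically closed field it is not even homeomorphic to an ind-variety.

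Both statements follow from one family of birational maps, parametrised by the whole projective plane. No description of the topology of the Cremona group is needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[\S 3]{Sha1}, I.R.~Shafarevich raised the question whether the birational automorphisms of a variety can always be given a ``universal structure of an infinite-dimensional group''. J.~Blanc and J.-P.~Furter showed in \cite{BF} that they cannot.

\medskip

Fix a field $\k$, and write $\Cr_n(\k)=\Bir(\A^n_\k)=\Bir(\p^n_\k)$ for the Cremona group. A universal structure would be a structure of ind-variety whose morphisms $A\to \Cr_n(\k)$ are the families of birational maps parametrised by $A$ (see \S\ref{Sub:Def}). The main result of \cite{BF} is the following.

\begin{theorem}[{\cite[Theorem 1]{BF}}]\label{Thm1}
Let $\k$ be any field and let $n\ge 2$. The group $\Cr_n(\k)$ cannot be made into an ind-variety in such a way that morphisms $A\to\Cr_n(\k)$ correspond to families.
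\end{theorem}

Families also define a topology on $\Cr_n(\k)$, and the result has a stronger form which involves only this topology.

\begin{theorem}[{\cite[Theorem 2]{BF}}]\label{Thm2}
Let $\k$ be algebraically closed and let $n\ge 2$. Then $\Cr_n(\k)$ is not homeomorphic to any ind-variety over $\k$, endowed with either the topology of Shafarevich or that of Kambayashi.
\end{theorem}

In \cite{BF}, both theorems are deduced from the maps
$$(x_1,\dots,x_n)\dasharrow \Bigl(x_1\cdot\frac{ax_2+b}{ax_2+c},\,x_2,\dots,x_n\Bigr),$$
where $(a:b:c)$ runs over $\p^2$ minus two points. This family contracts a line to the identity. The work lies in showing that its image is closed and carries the quotient topology. To this end, Blanc and Furter construct varieties $H_d$ parametrising the maps of degree at most $d$, using a bound on the degree of the inverse, the Jacobian and a criterion for open immersions. They then lift all families locally to the $H_d$, and prove that the maps $H_d\to\Cr_n(\k)$ are closed \cite[\S\S 2.2--2.3]{BF}. The recent extension to ruled varieties by P.~Fong and C.~Urech \cite{FU} follows the same route, with the parameter spaces of \cite{RUS}.

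\medskip

We use instead the maps
$$(x_1,\dots,x_n)\dasharrow \Bigl(x_1+\frac{a}{ax_2^2+bx_2+c},\,x_2,\dots,x_n\Bigr).$$
They too contract a line, but they are birational for \emph{every} $(a:b:c)\in\p^2$. A family with a projective base is automatically a closed map (Lemma~\ref{Lem:Closed}), so the parameter spaces, and everything used to study them, can be dropped. The fact that $\p^2$ is noetherian then reduces the problem from ind-varieties to varieties (Lemma~\ref{Lem:Bounded}), where it is settled by the fact that every plane curve meets every line. The proofs use only textbook facts, and make no assumption on the characteristic or the cardinality of $\k$.

\medskip

The idea of contracting a line, and of detecting this by a point lying on all curves, is due to Blanc and Furter. The algebraic reason why a line cannot be contracted is indicated in \cite[Remark 3.5]{BF} and, in terms of regular functions, in \cite[\S 2.2]{Bl}; Proposition~\ref{Prop:Rigid} is this classical rigidity argument, arranged so that nothing has to be known about the image. Lemma~\ref{Lem:Closed} is an observation of I.~Pan and A.~Rittatore \cite[Lemma 7, Corollary 8]{PR}, and Lemma~\ref{Lem:Bounded} adapts the usual proof that a compact subset of an inductive limit lies in one of its terms. All three are proved below. The new ingredient is the complete family, which makes these elementary facts sufficient. The Euclidean topology constructed in \cite[\S 5]{BF} is a separate subject, and is not treated here.

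\section{Families and the Zariski topology of $\Cr_n(\k)$}

\subsection{Families and universal structures}\label{Sub:Def}
A variety is a reduced separated scheme of finite type over $\k$. The following notion is due to M.~Demazure \cite{De}.

\begin{definition}\label{Def:Family}
Let $X$ be a geometrically integral variety and $A$ an irreducible variety. A \emph{family} of birational maps of $X$ parametrised by $A$ is a birational map of $A\times X$ of the form $(s,x)\dasharrow (s,f(s,x))$ which restricts to an isomorphism between two open sets, both surjecting onto $A$. We write it $\tau\colon A\to\Bir(X)$, where $\tau(s)=f(s,\cdot)$ for $s\in A(\k)$.
\end{definition}

The families do not change if $X$ is replaced by a dense open subset, so for $\Cr_n(\k)$ we may take $X=\A^n$.

An \emph{ind-variety} $Y$, or algebraic variety of infinite dimension, is the union of a chain $Y_1\subseteq Y_2\subseteq\cdots$ of closed embeddings of varieties. A morphism from a variety to $Y$ is a morphism to some $Y_m$. The structure excluded by Theorem~\ref{Thm1} is an ind-variety $Y$ together with bijections
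$$\{\text{families } A\to \Cr_n(\k)\}\longleftrightarrow\{\text{morphisms } A\to Y\}$$
compatible with pull-back along morphisms $A'\to A$. The case $A=\Spec\k$ identifies $\Cr_n(\k)$ with $Y(\k)$.

\subsection{Families with a projective base}
In this subsection $\k$ is algebraically closed, and varieties are identified with their sets of $\k$-points.

\begin{definition}[\cite{De}, \cite{Se}]
The \emph{Zariski topology} of $\Bir(X)$ is the finest topology for which all families $A\to\Bir(X)$ are continuous.
\end{definition}

\begin{lemma}\label{Lem:Closed}
If $B$ is projective, every family $\rho\colon B\to \Bir(X)$ is a closed map.
\end{lemma}

\begin{proof}
Let $F\subseteq B$ be closed and let $\tau\colon A\to\Bir(X)$ be any family. We have to show that $\tau^{-1}(\rho(F))$ is closed in $A$. This set is the projection to $A$ of $E\cap(A\times F)$, where
$$E=\{(s,t)\in A\times B\mid \tau(s)=\rho(t)\}.$$
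As $B$ is projective, it is enough to show that $E$ is closed.

The families $\tau$ and $\rho$ are given by morphisms $f\colon U\to X$ and $g\colon U'\to X$, where $U\subseteq A\times X$ and $U'\subseteq B\times X$ are open and surject onto $A$ and $B$. Since $X$ is irreducible, we have $\tau(s)\neq\rho(t)$ if and only if some $x\in X$ satisfies
$$(s,x)\in U,\qquad (t,x)\in U',\qquad f(s,x)\neq g(t,x).$$
For each fixed $x$, these conditions define an open subset of $A\times B$. The complement of $E$ is the union of these open subsets.
\end{proof}

\section{A complete family, and the proof of Theorem~\ref{Thm1}}

In this section the field $\k$ is arbitrary.

\begin{example}\label{Ex}
Let $n\ge 2$. For $(a:b:c)\in\p^2$, put $Q=ax_2^2+bx_2+c$ and
$$\rho(a:b:c)\colon (x_1,\dots,x_n)\dasharrow \Bigl(x_1+\frac{a}{Q},\,x_2,\dots,x_n\Bigr).$$
We write $L\subseteq \p^2$ for the line $a=0$.
\end{example}

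\begin{lemma}\label{Lem:Ex}
Example~$\ref{Ex}$ defines a family $\rho\colon\p^2\to\Cr_n(\k)$, and:
\begin{enumerate}
\item
its restriction to $L$ is the constant family $\id$;
\item
outside $L$, it is injective and does not take the value $\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each point of $\p^2$ the polynomial $Q$ is non-zero, so the open set $U=\{Q\neq 0\}$ of $\p^2\times\A^n$ surjects onto $\p^2$. The fraction $a/Q$ is homogeneous of degree $0$ in $a,b,c$, hence is a regular function on $U$. Since $Q$ does not involve $x_1$, adding $a/Q$ to $x_1$ is an automorphism of $U$ over $\p^2$, whose inverse subtracts $a/Q$. Thus $\rho$ is a family.

Over $L$ we have $a/Q=0$. At the point $(1:b:c)$ we have $a/Q=1/(x_2^2+bx_2+c)$, which is non-zero and determines $b$ and $c$.
\end{proof}

\begin{proposition}\label{Prop:Rigid}
Let $\Omega\subseteq\p^2$ be an open set containing $L$, and let $\sigma\colon\Omega\to Y$ be a morphism of $\k$-schemes. If $\sigma$ maps $L$ to a point $p\in Y(\k)$, then it maps all of $\Omega$ to $p$.
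\end{proposition}

\begin{proof}
Let $U$ be an affine open neighbourhood of $p$, and let $W=\sigma^{-1}(U)\supseteq L$. A non-constant rational function on $\p^2$ has a curve of poles, which meets $L$. So every regular function on $W$ is constant, and as $U$ is affine this gives $\sigma(W)=\{p\}$. The result follows, because $W$ is dense in $\Omega$ and the $\k$-point $p$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm1}$]
Suppose that $Y=\bigcup Y_m$ is such a structure. The family $\rho$ corresponds to a morphism $\sigma\colon\p^2\to Y_m$ for some $m$. By Lemma~\ref{Lem:Ex}(1), $\sigma$ maps $L$ to the point $\id$. By Proposition~\ref{Prop:Rigid}, it also maps $(1:0:0)$ to $\id$. This contradicts Lemma~\ref{Lem:Ex}(2).
\end{proof}

\begin{remark}
If $\k$ is infinite, then $L(\k)$ is dense in $L$, and the proof only requires that $\sigma$ and $\rho$ agree on $\k$-points.
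\end{remark}

\begin{remark}
Replacing $a/Q$ by $a/(bx_2+c)$ gives a non-constant family of maps of degree $\le 2$, parametrised by $\Omega=\p^2\setminus\{(1:0:0)\}$ and trivial on $L$. So the same proof applies to the set of maps of degree $\le d$, for each $d\ge 2$, as in \cite[Proposition 3.4]{BF}.
\end{remark}

\begin{remark}
The proof allows the $Y_m$ to be arbitrary $\k$-schemes. If they are algebraic spaces, one argues with the multiple lines $L_j=\{a^j=0\}$. Over an algebraic closure of $\k$, the point $\id$ lifts to an affine \'etale chart of $Y_m$. By infinitesimal lifting, so does $\sigma|_{L_j}$. As the plane curve $L_j$ has only constant regular functions, $\sigma|_{L_j}$ is constant. Hence $\sigma^{-1}(\id)\to\p^2$, which is a monomorphism of schemes locally of finite type, is an isomorphism over every $L_j$. It is therefore \'etale at the points above $L$, and so is an isomorphism over a neighbourhood of $L$. The family $\rho$ would be trivial on this neighbourhood, which it is not. Stacks give nothing more, since an algebraic stack whose functor of points is set-valued is an algebraic space.
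\end{remark}

\section{The topological obstruction, and the proof of Theorem~\ref{Thm2}}

From now on $\k$ is algebraically closed, and we work with $\k$-points.

An ind-variety $Y=\bigcup Y_i$ has two usual topologies, which are compared in \cite{Sta}. In that of Shafarevich \cite{Sha2}, a set is closed when its trace on every $Y_i$ is closed. That of Kambayashi \cite{Kam} is first defined when $Y$ is affine, that is, when all the $Y_i$ are. A function $Y\to\k$ is then called regular if it is regular on every $Y_i$, and the closed sets are the common zero sets of regular functions. For general $Y$, one asks either that $Y$ be covered by open affine ind-subvarieties carrying this topology, or that all its affine ind-subvarieties carry it (as in \cite[Definition 2.2]{FU}). What follows holds for each of these choices. In all cases, the topology induced on $Y_i$ is its usual one.

\begin{lemma}\label{Lem:Bounded}
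Every noetherian subspace $Z$ of an ind-variety $Y$ lies in some $Y_m$.
\end{lemma}

\begin{proof}
Otherwise, choose $z_i\in Z\setminus Y_i$ for each $i$. The set $S$ of these points is infinite, and each $S_i=S\cap Y_i$ is finite. We show that $S$ is discrete, which is impossible for an infinite subset of a noetherian space.

In the topology of Shafarevich, every subset of $S$ is closed. In that of Kambayashi we may assume $Y$ affine: according to the convention, replace it by the members of an affine open cover, or by $S=\bigcup S_i$. Then every function $S\to \k$ extends to a regular function on $Y$, by extending it successively from the closed subset $Y_{i-1}\cup S_i$ to the affine variety $Y_i$, starting with $Y_0=\emptyset$. So every subset of $S$ is closed in $S$.
\end{proof}

\begin{proposition}\label{Prop:Top}
Let $Y$ be an ind-variety and let $p\in Y$. No continuous closed map $\sigma\colon\p^2\to Y$ satisfies $\sigma^{-1}(p)=L$ and is injective outside $L$.
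\end{proposition}

\begin{proof}
Suppose that $\sigma$ exists. Its image $Z$ is closed, irreducible and noetherian, so by Lemma~\ref{Lem:Bounded} it is an irreducible closed subvariety of some $Y_m$. Any line $M\neq L$ gives a chain of irreducible closed sets $\{p\}\subsetneq\sigma(M)\subsetneq Z$, hence $d=\dim Z\ge 2$.

Let $U\subseteq Z$ be an affine open neighbourhood of $p$. Noether normalisation provides a surjective morphism $\nu\colon U\to\A^d$. Choose a line $D\subseteq\A^d$ which avoids $\nu(p)$. Then $F=\nu^{-1}(D)\cup(Z\setminus U)$ is an infinite closed subset of $Z$ which avoids $p$. Thus $\sigma^{-1}(F)$ is an infinite closed subset of $\p^2$ disjoint from $L$. This is absurd, since every plane curve meets $L$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm2}$]
The family $\rho\colon\p^2\to\Cr_n(\k)$ is continuous by definition, and closed by Lemma~\ref{Lem:Closed}. By Lemma~\ref{Lem:Ex}, it satisfies $\rho^{-1}(\id)=L$ and is injective outside $L$. Composing it with a homeomorphism $\Cr_n(\k)\to Y$ would contradict Proposition~\ref{Prop:Top}.
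\end{proof}

\begin{remark}
Let $X$ be an irreducible variety of positive dimension, and let $u$ be a non-constant regular function on an open subset $X_0$. As $1,u,u^2$ are linearly independent, Lemma~\ref{Lem:Ex} holds, with the same proof, for the maps
$$(x,y)\dasharrow \Bigl(x,\ y+\frac{a}{au(x)^2+bu(x)+c}\Bigr)$$
of $X_0\times\A^1$. Hence $\Bir(X\times\p^1)$ is not homeomorphic to an ind-variety either. This recovers the extension of Theorem~\ref{Thm2} due to Fong and Urech \cite[Theorem A]{FU}.
\end{remark}

\end{document}
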